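\documentclass{article}
\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\FCR}{\textnormal{FCR}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{Online Control of the False Coverage Rate for Arbitrary Selection Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online selective inference, parameters arrive one at a time and a confidence interval (CI) is reported for those that pass a selection rule. The LORD-CI procedure of Weinstein and Ramdas controls the false coverage rate (FCR) with marginal CIs, provided that the rule depends on the past only through earlier decisions, and does so monotonically. We remove both restrictions. Our procedures keep $\FCR\le\alpha$ at all times for arbitrary selection rules, which may be disclosed one at a time, and they report exactly the LORD-CI intervals when the rules are monotone. They rest on an invariant that is both necessary and sufficient for the guarantee to hold at level $\alpha$ and, after rescaling, at all smaller levels. This characterization extends from independent data to any dependency graph. At a single level $\alpha$, we prove that the intervals cannot be uniformly shortened on monotone rules, and we determine, up to a term that vanishes with $\alpha$, the exact tradeoff between performance on monotone rules and on the worst rules.
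\end{abstract}

\section{Introduction}\label{sec:intro}

Whether a result deserves a report often depends on the results that came before it. Imagine a laboratory that screens one compound per week, on fresh samples, and circulates a CI for its effect whenever the measurement is among the best tenth seen so far. The laboratory wants the expected fraction of circulated intervals that miss, the FCR of \citet{BY}, to stay below $\alpha$.

A natural tool is the LORD-CI procedure of \citet{WR}. It reports marginal $(1-\alpha_i)$ intervals, with levels chosen so that
\begin{equation}\label{eq:old}
\sum_{i\le T}\frac{\alpha_i}{R_T\vee1}\le\alpha ,
\end{equation}
where $R_T$ counts the selections up to time $T$. Their main result (Theorem~4 there) says that \eqref{eq:old} controls the FCR if the rule sees the past only through earlier decisions, and if selecting never makes later selection harder. The laboratory's rule violates both conditions, since a large measurement raises the bar for its successors. We will see that the worst-case FCR of LORD-CI under this rule is not bounded by any multiple of $\alpha$.

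Later work avoids monotonicity by lowering the levels. \citet{XR24} allow arbitrary selection and dependence, using intervals built from e-values at levels $\alpha\gamma_i(R_{i-1}+1)$ with $\sum_i\gamma_i\le1$. For testing, \citet{ZWRZ} allow any levels with
\begin{equation}\label{eq:lond}
\sum_{i\le T}\frac{\alpha_i}{R_{i-1}+1}\le\alpha .
\end{equation}
By Kronecker's lemma, both approaches have $\sum_{i\le T}\alpha_i=o(R_T)$ as $R_T\to\infty$, whereas LORD-CI may spend $\alpha R_T$. The SupLORD testing procedure \citep{XR22} keeps a linear budget, but gives up a constant factor. Finite-sample FCR guarantees for conditional conformal intervals again restrict how the rule uses the past \citep{Bao,SR,ZJ}.

\smallskip
In this paper we charge each level to its own denominator. Let $R_{i,T}$ be the smallest number of selections that would have been made by time $T$, had the $i$th observation been replaced by a value that gets selected. This is the quantity $R_{\min}$ that \citet{BY} introduced for the offline problem. It is unknown when $\alpha_i$ must be chosen. However, it never decreases with $T$, and so the condition
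\[
\sum_{i\le T}\frac{\alpha_i}{R_{i,T}}\le\alpha
\]
can be maintained online. We prove the following.
\begin{enumerate}
\item The condition controls the FCR for every selection rule (Theorem~\ref{thm:main}). Two explicit algorithms maintain it, and both coincide with LORD-CI on monotone rules (Theorem~\ref{thm:alg}). For the laboratory with i.i.d.\ continuous measurements, the correction costs about $\alpha\log T$ out of a budget of order $\alpha T$.
\item The condition is necessary if the guarantee is to survive rescaling of the levels (Theorem~\ref{thm:exact}). A similar characterization holds for every dependency graph (Theorem~\ref{thm:graph}).
\item At each fixed $\alpha$, no algorithm uniformly improves on ours for monotone rules (Theorem~\ref{thm:adm}). An algorithm can keep a fraction $a$ of the LORD-CI levels on monotone rules, and a long-run fraction $b$ on all rules, if $a+b<1$; it cannot if $a+b>1+\sqrt{8\alpha}$ (Theorem~\ref{thm:frontier}).
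\end{enumerate}

Section~\ref{sec:setup} fixes notation and Section~\ref{sec:replay} presents the procedures. Section~\ref{sec:candidate} treats selection by the candidate interval. Sections~\ref{sec:necessary} and~\ref{sec:single} contain the converse results, and Section~\ref{sec:discussion} lists what remains open. Dependent data are covered in Appendix~\ref{sec:graph}.

\section{Problem Setup}\label{sec:setup}

At time $i$ an experiment yields data $Z_i$ about a fixed parameter $\theta_i$. The $Z_i$ are independent. We have a marginal CI rule $\I_i$, that is,
\begin{equation}\label{eq:marg}
\Pr\{\theta_i\notin\I_i(Z_i,u)\}\le u\qquad\text{for all }u\in[0,1].
\end{equation}
Decisions are based on summaries $X_i\in\X_i$, where $X_i$ is a function of $Z_i$ and may equal it. The rule $\I_i$ may be picked in light of $X_1,\dots,X_{i-1}$. A \emph{model} is a choice of parameters, distributions, summaries and CI rules with these properties.

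A \emph{selection rule} is any function $S_i=S_i(x_1,\dots,x_i)\in\{0,1\}$, and a \emph{level} is any function $\alpha_i=\alpha_i(x_1,\dots,x_{i-1})\in[0,1]$. The rule may make use of $\alpha_i$. When $S_i=1$ we report $I_i=\I_i(Z_i,\alpha_i)$. We assume that all functions of the data considered below are measurable.

The rules are \emph{decision-driven} if $S_i=\sigma_i(S_1,\dots,S_{i-1},x_i)$ for some functions $\sigma_i$. They are \emph{monotone} if, in addition, each $\sigma_i$ is nondecreasing in the past decisions. \citet{WR} consider only decision-driven rules, and control the FCR for monotone ones.

\subsection{Error metric and benchmark}

Write $R_T=\sum_{i\le T}S_i$ and $V_i=S_i\one{\theta_i\notin I_i}$. With the conventions $0/0=0$ and $1/\infty=0$,
\[
\FCR(T)=\EE{\frac{\sum_{i\le T}V_i}{R_T}}.
\]
Fix $\alpha\in(0,1)$, $W_0\in(0,\alpha)$ and a nonincreasing sequence $\gamma_1,\gamma_2,\dots\ge0$ with sum one, and put $\gamma_j=0$ for $j\le0$. For a binary sequence $s$ with ones at times $\tau_1<\tau_2<\cdots$, the LORD-CI levels \citep{JM,RYWJ,WR} are
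\[
\beta_t(s)=W_0\gamma_t+(\alpha-W_0)\gamma_{t-\tau_1}+\alpha\sum_{j\ge2}\gamma_{t-\tau_j},
\]
where terms with undefined $\tau_j$ are omitted. We write $\beta_t$ when $s$ is the actual sequence of decisions. The following facts are immediate from the formula.
\begin{itemize}
\item[(L1)] $\beta_t(s)$ is a nondecreasing function of $s_1,\dots,s_{t-1}$, and $\beta_t(s)\le\alpha$.
\item[(L2)] $\sum_{t\le T}\beta_t(s)\le\alpha\,((s_1+\dots+s_{T-1})\vee1)$.
\item[(L3)] If $s$ has $r$ ones in all, $1\le r<\infty$, then $\sum_{t\ge1}\beta_t(s)=\alpha r$.
\item[(L4)] If the $j+1$ entries preceding $s_t$ are ones, then $\beta_t(s)\ge\alpha(\gamma_1+\dots+\gamma_j)$. Thus $\beta_t\to\alpha$ along a run of selections.
\end{itemize}

\subsection{Main objective}

An \emph{algorithm} chooses $\alpha_t$ from $x_1,\dots,x_{t-1}$ and the rules $S_1,\dots,S_t$. It knows neither the model nor the later rules. (The algorithms we construct do not need $S_t$ either.) We seek an algorithm that has $\FCR(T)\le\alpha$ for all rules, models and times $T$, and that gives up nothing relative to LORD-CI when the rules are monotone.

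\section{Adjusting marginal intervals by replay}\label{sec:replay}

\subsection{FCR control for arbitrary selection rules}

Let $x^{i\to z}$ be the sequence $x$ with its $i$th entry replaced by $z$. If $S_i(x^{i\to z})=1$, we call $x^{i\to z}$ a \emph{replay} of round $i$.

\begin{definition}[Replay invariant]
For $i\le T$, with $\min\emptyset=\infty$, put
\[
R_{i,T}(x)=\min\{R_T(x^{i\to z}):z\in\X_i,\ S_i(x^{i\to z})=1\},\qquad
\Psi_T(x)=\sum_{i\le T}\frac{\alpha_i(x)}{R_{i,T}(x)} .
\]
The \emph{replay invariant} is the requirement
\begin{equation}\label{eq:inv}
\Psi_T(x)\le\alpha\qquad\text{for all }T\text{ and }x.
\end{equation}
\end{definition}

The counts $R_{i,T}$ have three elementary properties.
\begin{itemize}
\item[(R1)] $R_{i,T}$ does not depend on $x_i$, and $R_{i,T}\le R_T$ when $S_i=1$.
\item[(R2)] $R_{i,T}$ is nondecreasing in $T$, and $R_{i,T}\ge R_{i-1}+1$.
\item[(R3)] For decision-driven rules, $R_{i,T}=R_T$ when $S_i=1$. For monotone rules, a replay retains every actual selection, so $R_{i,T}\ge R_T+1-S_i\ge R_T\vee1$.
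\end{itemize}
To see (R3), compare the actual and replayed decisions at times $i+1,i+2,\dots$ in turn.

\begin{theorem}\label{thm:main}
For arbitrary selection rules and levels, $\FCR(T)\le\EE{\Psi_T}$. In particular, the replay invariant implies $\FCR(T)\le\alpha$ for all $T$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:transfer} below with $w_i=1$, and sum over $i\le T$.
\end{proof}

\begin{lemma}\label{lem:transfer}
If $i\le T$ and $w_i\ge0$ is a function of $X_1,\dots,X_{i-1}$, then $\EE{w_iV_i/R_T}\le\EE{w_i\alpha_i/R_{i,T}}$.
\end{lemma}

\begin{proof}
Write $Z_{-i}=(Z_j)_{j\ne i}$. Then
\[
\EE{\frac{w_iV_i}{R_T}}
\stackrel{(a)}{\le}\EE{\frac{w_i\one{\theta_i\notin I_i}}{R_{i,T}}}
\stackrel{(b)}{=}\EE{\frac{w_i\Pr\{\theta_i\notin I_i\mid Z_{-i}\}}{R_{i,T}}}
\stackrel{(c)}{\le}\EE{\frac{w_i\alpha_i}{R_{i,T}}}.
\]
Steps $(a)$ and $(b)$ use (R1). Step $(c)$ uses \eqref{eq:marg} and independence, since $Z_{-i}$ determines $\alpha_i$ and $\I_i$.
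\end{proof}

This is the leave-one-out argument of \citet{BY}. Lemma~1 of \citet{WR} uses a single replay and then appeals to monotonicity; we keep the replayed count instead. By (R3), condition \eqref{eq:old} implies \eqref{eq:inv} for monotone rules, so Theorem~\ref{thm:main} contains their Theorem~4. By (R2), condition \eqref{eq:lond} always implies \eqref{eq:inv}.

\subsection{Two explicit algorithms}

\begin{definition}[Capped and firm LORD-CI]
With $\Psi_0=0$, \emph{capped LORD-CI} uses the levels
\[
\alpha_t=\min\{\beta_t,\ (R_{t-1}+1)(\alpha-\Psi_{t-1})\}.
\]
Call the selection at time $t$ \emph{firm} if it is also made in every replay of every earlier round, and let $F_t$ indicate a firm selection. \emph{Firm LORD-CI} uses the levels $\alpha_t=\beta_t(F_1,\dots,F_{t-1})$.
\end{definition}

The cap has the form of the update in \citet{ZWRZ}, with $\Psi_{t-1}$ in place of the sum in \eqref{eq:lond}. Unlike that sum, $\Psi_t$ can decrease over time. In both algorithms the function $\alpha_t$ is determined by the functions $\alpha_j,S_j$ with $j<t$, so the definitions are not circular even when the rules use the levels.

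\begin{theorem}\label{thm:alg}
For arbitrary selection rules, capped and firm LORD-CI maintain \eqref{eq:inv}, and so have $\FCR(T)\le\alpha$ for all $T$. If the rules are monotone when run with the LORD-CI levels, then both algorithms give $\alpha_t=\beta_t$ for all $t$ and all data.
\end{theorem}

\begin{proof}
For the capped algorithm, (R2) and induction give $\Psi_t\le\Psi_{t-1}+\alpha_t/(R_{t-1}+1)\le\alpha$.

For the firm algorithm, a replay of round $i$ leaves earlier rounds unchanged, selects round $i$, and retains the later firm selections. Hence $R_{i,T}\ge(\sum_{t\le T}F_t)\vee1$, and \eqref{eq:inv} follows from (L2).

Now take monotone rules, and suppose that the levels before time $t$ agree with LORD-CI for all data. Then (R3) applies up to time $t-1$. All selections so far are firm, which settles the firm algorithm. For the capped one, put $r=R_{t-1}\vee1$. By (R3) and (L2),
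\[
(R_{t-1}+1)(\alpha-\Psi_{t-1})\ \ge\ r(\alpha-\Psi_{t-1})\ \ge\ \alpha r-\sum_{i<t}\beta_i\ \ge\ \beta_t .\qedhere
\]
\end{proof}

\subsection{Examples}\label{sec:examples}

\paragraph{Selecting the top fraction.} Let $\X_t=\mathbb R$ and $q\in(0,1)$. Put $k_t=\lceil qt\rceil$ and $\rho_t=\#\{j\le t:x_j\ge x_t\}$, and select when $\rho_t\le k_t$. Changing one earlier observation raises $\rho_t$ by at most one, so every selection with $\rho_t<k_t$ is firm. By the proof of Theorem~\ref{thm:alg}, the laboratory of Section~\ref{sec:intro} may therefore run LORD-CI and simply withhold the reward when $\rho_t=k_t$.

By (L1) and (L3), each withheld reward lowers the sum of the levels by at most $\alpha$. For i.i.d.\ continuous data, $\Pr\{\rho_t=k_t\}=1/t$, so
\[
\E\sum_{t\le T}(\beta_t-\alpha_t)\le\alpha(1+\log T),\qquad\text{while}\qquad\EE{\alpha R_T}\ge\alpha qT .
\]
The FCR guarantee itself does not need identical distributions.

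\paragraph{Limited capacity.} Call round $t$ eligible if $x_t$ lies in a fixed set $B_t$. Select an eligible round if fewer than $c$ of the preceding $w-1$ rounds were selected. This rule is not monotone. Consider, however, any eligible times $f_1<f_2<\cdots$ with $f_j\ge f_{j-c}+w$ for $j>c$. By induction on $j$, the $j$th selection occurs no later than $f_j$. Hence enlarging the eligible set cannot decrease $R_T$, and $R_{i,T}\ge R_T\vee1$. So the cap is never active, and LORD-CI is valid unchanged. For testing, \citet{Fisher} observed that this kind of monotonicity of the total count suffices.

\section{Selecting with the candidate CI and the past data}\label{sec:candidate}

An attraction of marginal intervals is that one can report an interval only when it \emph{localizes} the parameter, for instance by determining its sign or excluding a null set. A false localization is a miscoverage, so FCR control then gives control of the false sign rate or the false discovery rate \citep{WR}. Theorem~\ref{thm:alg} lets us combine this criterion with any other. But a replay must then recompute levels that themselves involve replays, which can be expensive. We give a more conservative construction that runs in polynomial time.

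Let $X_t=Z_t$, and let the CI rules be fixed in advance. Let $L_t(x_t,u)\in\{0,1\}$ indicate that the interval at level $u$ localizes $\theta_t$, and assume that it is nondecreasing in $u$. Suppose that the other criterion reads $d_t(x_1,\dots,x_t)>0$, where changing one of $x_1,\dots,x_{t-1}$ lowers $d_t$ by at most one. For the top fraction, take $d_t=k_t-\rho_t+1$.

Let $\beta_t^{(k)}(s)$ be the smallest value of $\beta_t$ obtainable by setting at most $k$ entries of $s$ to zero; it is attained by erasing the $k$ most recent ones before time $t$. Define, recursively in $t$ and for all $k\ge0$,
\[
\alpha_t^{(k)}=\beta_t^{(k)}\big(F_1^{(k+1)},\dots,F_{t-1}^{(k+1)}\big),\qquad
F_t^{(k)}=\one{d_t>k}\,L_t\big(x_t,\alpha_t^{(k)}\big).
\]
Use the level $\alpha_t=\alpha_t^{(0)}$ and the decision $S_t=F_t^{(0)}=\one{d_t>0}L_t(x_t,\alpha_t)$. Running to time $T$ requires only the entries with $t+k\le T$. Indexing by the number of altered observations is an idea from smooth sensitivity \citep{NRS}.

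\begin{proposition}
This procedure maintains \eqref{eq:inv}. Its FCR and its false localization rate are therefore at most $\alpha$ at all times.
\end{proposition}

\begin{proof}
Let $y=x^{i\to z}$. We show by induction on $t$ that $F_t^{(k)}(y)\ge F_t^{(k+1)}(x)$ for all $k$ and all $t\ne i$. By the induction hypothesis, $F^{(k+1)}(y)$ dominates $F^{(k+2)}(x)$ before time $t$, except possibly in entry $i$. By (L1), $\alpha_t^{(k)}(y)\ge\alpha_t^{(k+1)}(x)$. Since $y_t=x_t$ and $d_t(y)\ge d_t(x)-1$, the claim follows.

Taking $k=0$ gives $R_{i,T}\ge(\sum_{t\le T}F_t^{(1)})\vee1$. As $\alpha_t=\beta_t(F^{(1)})$, (L2) finishes the proof.
\end{proof}

\section{The replay invariant is necessary}\label{sec:necessary}

\subsection{An exact formula for the worst case}

For given selections, the levels of LORD-CI (with $W_0/\alpha$ fixed), of alpha-spending, and of the Benjamini--Yekutieli procedure are proportional to $\alpha$. Their guarantees thus hold along a whole scale of levels. Fix the functions $S_i$ and $\alpha_i$. For $\eps\in(0,1]$, let $\FCR^*_\eps(T)$ be the supremum of $\FCR(T)$ over all models, when the selections are unchanged and the intervals are reported at levels $\eps\alpha_i$. Call the procedure \emph{valid at all scales} if $\FCR^*_\eps(T)\le\eps\alpha$ for all $\eps$ and $T$.

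\begin{theorem}\label{thm:exact}
For arbitrary selection rules and levels, and every $T$,
\[
\sup_{0<\eps\le1}\frac{\FCR^*_\eps(T)}{\eps}=\lim_{\eps\downarrow0}\frac{\FCR^*_\eps(T)}{\eps}=\sup_x\Psi_T(x).
\]
Hence a procedure is valid at all scales if and only if it satisfies the replay invariant.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives $\FCR^*_\eps(T)\le\eps\sup_x\Psi_T(x)$. Lemma~\ref{lem:lower} below, applied to the levels $\eps\alpha_i$ with $u_i=\eps\alpha_i(x)$, gives $\FCR^*_\eps(T)\ge\eps(1-\eps)^T\Psi_T(x)$ for every $x$.
\end{proof}

All lower bounds in this section and the next use models of the following form. We take $Z_i\sim N(\theta_i,1)$ with the usual open two-sided intervals, and let $U_i$ be the two-sided $p$-value at the true $\theta_i$. The $U_i$ are independent and uniform, and the interval at level $u$ misses exactly when $U_i\le u$. It remains to specify each summary $X_i$ as a function of $U_i$.

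\begin{lemma}\label{lem:lower}
Fix $x$, $T$ and numbers $0\le u_i\le\alpha_i(x)$. Let $D$ be the set of $i\le T$ with $S_i(x)=0$ or $R_{i,T}(x)<R_T(x)$. Then in some model
\[
\FCR(T)\ge\prod_{j\in D}(1-u_j)\cdot\sum_{i\le T}\frac{u_i}{R_{i,T}(x)} .
\]
\end{lemma}

\begin{proof}
If $i\in D$ and $R_{i,T}(x)<\infty$, let $z_i$ attain the minimum defining $R_{i,T}(x)$. Otherwise let $z_i=x_i$; for $i\notin D$ this also attains the minimum. Set $X_i=z_i$ if $U_i\le u_i$, and $X_i=x_i$ if not.

Fix $i$ with $R_{i,T}(x)<\infty$. The event that $U_i\le u_i$ and $U_j>u_j$ for all $j\in D\setminus\{i\}$ has probability at least $u_i\prod_{j\in D}(1-u_j)$. On it, the data up to time $T$ are $x^{i\to z_i}$. So round $i$ is selected, its level is $\alpha_i(x)\ge U_i$, and $V_i/R_T=1/R_{i,T}(x)$. Take expectations and sum over $i$.
\end{proof}

\subsection{Consequences}

Theorem~\ref{thm:exact} also tells us exactly what can be done when the rules are not disclosed.

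\begin{corollary}
Let the levels be functions $\alpha_i(s)$ of the past decisions alone, and write $r_t=s_1+\dots+s_t$. They are valid at all scales for every sequence of rules in one of the classes below if and only if the corresponding inequality holds for all $T$ and $s\in\{0,1\}^T$:
\begin{align*}
\text{monotone rules:}&\quad\sum_{i\le T}\frac{\alpha_i(s)}{r_T+1-s_i}\le\alpha,\\
\text{decision-driven rules:}&\quad\sum_{i\le T:\,s_i=1}\frac{\alpha_i(s)}{r_T}+\sum_{i\le T:\,s_i=0}\frac{\alpha_i(s)}{r_{i-1}+1}\le\alpha,\\
\text{all rules:}&\quad\sum_{i\le T}\frac{\alpha_i(s)}{r_{i-1}+1}\le\alpha .
\end{align*}
\end{corollary}

\begin{proof}
By (R2) and (R3), each denominator is a lower bound for $R_{i,T}$ in its class. These bounds are attained simultaneously at $x=s$ by the following rules. In the first class, take $\X_t=\{0,1\}$ and $S_t=x_t$. In the second, take $S_t=x_t\one{S_j=s_j\text{ for all }j<t}$. In the third, take $\X_t=\{0,1,2\}$ and $S_t=\one{x_t\ge1,\ x_j\ne2\text{ for all }j<t}$.
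\end{proof}

Next we justify the claim made in the introduction.

\begin{corollary}
For the top-fraction rule and unmodified LORD-CI, with $q$, $(\gamma_j)$ and $W_0/\alpha$ fixed, the ratio $\FCR(T)/\alpha$ is unbounded over $\alpha$, $T$ and the model.
\end{corollary}

\begin{proof}
Choose distinct reals $x_t$ with $\rho_t=k_t$ for every $t$. All rounds are selected, so $\beta_t\to\alpha$.

Let $i$ satisfy $k_{i+1}=k_i$. We claim that $x_t>x_i$ for all $t>i$. If this holds before time $t$, then $x_i$ has rank $k_i+t-1-i\ge k_t$ from the top among $x_1,\dots,x_{t-1}$. A new value of rank $k_t$ must therefore exceed $x_i$.

Replacing $x_i$ by a value above $x_1,\dots,x_T$ thus selects round $i$ and cancels all later selections, so $R_{i,T}=i$. Such $i$ have density $1-q$, whence $\Psi_T(x)\to\infty$. Now apply Theorem~\ref{thm:exact}.
\end{proof}

\subsection{No invariant is exact at a single level}

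One might hope for a characterization of FCR control at the single level $\alpha$. By an \emph{invariant} we mean a requirement that, for every $x$, the sequence $(\alpha_t(x))_{t\ge1}$ lie in some set determined by $x$ and the rules. No invariant can be both necessary and sufficient.

\begin{proposition}\label{prop:nopath}
For every $\alpha\in(0,1)$ there are rules and levels $\alpha_t$ with the following properties. In some model, $\FCR(T)\to1$. Yet for every data sequence $y$ there are levels $\alpha_t^y$, with $\FCR(T)\le\alpha$ for all $T$ and all models, such that $\alpha_t^y(y)=\alpha_t(y)$ for all $t$.
\end{proposition}

\begin{proof}
Let $\X_t=\{0,1\}$ and $k=\lceil2/\alpha\rceil$. Take $S_t=1$, $\alpha_t=0$ for $t\le k$, and $S_t=x_t$, $\alpha_t=\alpha/2$ for $t>k$. If $X_t=\one{U_t\le\alpha/2}$, every interval reported after time $k$ misses, so $\FCR(T)\to1$.

Given $y$, let $\tau$ be the first $t>k$ with $x_t\ne y_t$, and put $\alpha_t^y=\alpha_t\one{t\le\tau}$. Among the rounds with $y_t=0$, almost surely only round $\tau$ can produce an error. These rounds contribute at most $1/k\le\alpha/2$ to the FCR.

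The rounds $k<t\le\tau\wedge T$ with $y_t=1$ are all selected, except possibly round $\tau$. Since $k\ge1$, there are at most $R_T$ of them. By Lemma~\ref{lem:transfer} with $w_t=y_t$, and (R3), the rounds with $y_t=1$ also contribute at most $\alpha/2$.
\end{proof}

\section{Optimality at a single level}\label{sec:single}

Although Proposition~\ref{prop:nopath} rules out an exact invariant, we can still ask whether better algorithms exist at a given $\alpha$. The results of this section assume nothing about rescaled levels.

\subsection{Monotone rules}

Call monotone rules \emph{nondegenerate} if for each $t$ some $z_t$ has $\sigma_t(0,\dots,0,z_t)=1$. This excludes rounds at which selection is impossible, where the level is irrelevant. The next result shows that the equality in Theorem~\ref{thm:alg} cannot be turned into a uniform improvement. For an offline admissibility theorem concerning e-value intervals, see \citet{XWR}.

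\begin{theorem}\label{thm:adm}
Suppose that on all nondegenerate monotone rules an algorithm has $\FCR(T)\le\alpha$ for all $T$ and all models, and $\alpha_t\ge\beta_t$ for all $t$ and all data. Then $\alpha_t=\beta_t$ on all such rules.
\end{theorem}

\begin{proof}
Suppose that $\alpha_m>\beta_m$ for some such rules, at data $x$. We continue the rules so that LORD-CI has FCR $\alpha-o(1/n)$, while the extra level adds at least a constant multiple of $1/n$.

Keep the first $m$ rules, and let $J=\{m,\dots,m+n-1\}$. Put $\sigma_t\equiv1$ for $t\in J\setminus\{m\}$. For $t\ge m+n$, put $\X_t=[0,1]$, $S_t=\one{x_t\le\beta_t}$ and $z_t=0$. These rules are nondegenerate, and monotone by (L1). Choose the summaries as follows:
\begin{itemize}
\item for $t<m$, $X_t=z_t$ if $U_t\le\alpha$, and $X_t=x_t$ otherwise;
\item for $t\in J$, $X_t=z_t$;
\item for $t\ge m+n$, $X_t=U_t$.
\end{itemize}
In every round, $U_t\le\beta_t$ then implies $S_t=V_t=1$. Let $R\ge n$ be the total number of selections. By (L2), $\E R_T\le m+n+\alpha\E R_T$ for $T\ge m$, so $\E R\le(m+n)/(1-\alpha)$.

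Let $R^t$ and $\beta^t_s$ be the total count and the LORD-CI levels when $X_t$ is replaced by $z_t$. The same argument shows that $\E R^t<\infty$. We have $R^t\ge R$, with equality if $S_t=1$, and $(\beta_t,R^t)$ is independent of $U_t$. Hence $\EE{\one{U_t\le\beta_t}/R}=\EE{\beta_t/R^t}$. Since $\sum_t\beta_t=\alpha R$ by (L3),
\begin{equation}\label{eq:deficit}
\alpha-\EE{\frac{\sum_t\one{U_t\le\beta_t}}{R}}
=\sum_{t\notin J}\EE{\frac{\beta_t}{R}-\frac{\beta_t}{R^t}}
\le\frac1{n^2}\sum_{t\notin J}\EE{\beta_t(R^t-R)}.
\end{equation}

Write $\E_{t-1}$ for expectation given $U_1,\dots,U_{t-1}$. Round $t$ and the rounds before $m$ together contribute at most $m$ to $R^t-R$. Any other round $s$ contributes only if $s>t$ and $\beta_s<U_s\le\beta_s^t$. By (L3),
\[
\E_{t-1}[R^t-R]\le m+\E_{t-1}\sum_s(\beta_s^t-\beta_s)=m+\alpha\,\E_{t-1}[R^t-R].
\]
So \eqref{eq:deficit} is at most $mB/((1-\alpha)n^2)$, where $B=\E\sum_{t\notin J}\beta_t$. Now $\E R\le m+n+B$, and $\sum_{t\in J}\beta_t\ge\alpha n-o(n)$ deterministically by (L4). Therefore
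\[
B=\alpha\E R-\E\sum_{t\in J}\beta_t\le\alpha m+\alpha B+o(n).
\]
It follows that $B=o(n)$, and \eqref{eq:deficit} is $o(1/n)$.

Finally, $\Delta=\one{\beta_m<U_m\le\alpha_m}$ indicates an error not yet counted. Its mean $\delta$ is positive, because the first $m-1$ summaries equal those of $x$ with positive probability. Also $\delta$ does not depend on $n$, because $\alpha_m$ does not depend on the later rules. By Cauchy--Schwarz, $\EE{\Delta/R}\ge\delta^2/\E R$. Bounded convergence gives
\[
\lim_{T\to\infty}\FCR(T)\ge\alpha-o(1/n)+\frac{\delta^2(1-\alpha)}{m+n},
\]
which exceeds $\alpha$ for large $n$. This is a contradiction.
\end{proof}

\citet{WR} conjectured that adaptive testing algorithms such as SAFFRON \citep{RZWJ} have no natural FCR analog. The following proves one precise version: monotone levels must essentially obey the LORD-CI budget, even if they use all the past data.

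\begin{proposition}
Let $S_t=\one{x_t\in B_t}$ for fixed sets $B_t$. Suppose there are $z_t\in B_t$ such that replacing $x_t$ by $z_t$ never lowers a later level. If $\FCR(T)\le\alpha$ in all models, then for every $x$,
\[
\sum_{t\le T}\alpha_t(x)\le\frac{\alpha}{1-\alpha}\,(R_T(x)+1).
\]
\end{proposition}

\begin{proof}
Put $u_t=\alpha_t(x)$, $A=\sum_{t\le T}u_t$, $r=R_T(x)$ and $\xi_t=\one{U_t\le u_t}$. Let $X_t=z_t$ if $\xi_t=1$, and $X_t=x_t$ otherwise. The realized levels are at least $u_t$, so $V_t\ge\xi_t$, while $R_T\le r+\sum_{t\le T}\xi_t$. By independence and Jensen's inequality,
\[
\alpha\ge\sum_{t\le T}u_t\,\EE{\frac1{r+1+\sum_{j\le T,\,j\ne t}\xi_j}}\ge\frac{A}{r+1+A}.\qedhere
\]
\end{proof}

The levels of SAFFRON are monotone in this sense, and they stay constant along a run of unselected ``candidates''. They violate the bound, and so cannot be used with general marginal intervals.

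\subsection{The price of covering every rule}

For very unstable rules, our algorithms spend much less than LORD-CI would. The ideal would be to match LORD-CI on monotone rules and also, in the long run, on all rules. We show that this is impossible, and find what is possible instead.

Let $a,b\in[0,1]$. An \emph{$(a,b)$-algorithm} is an algorithm such that
\begin{enumerate}
\item $\FCR(T)\le\alpha$ for all rules, models and $T$;
\item $\alpha_t\ge a\beta_t$ whenever the first $t$ rules are monotone;
\item $\liminf_T\sum_{t\le T}\alpha_t\big/\sum_{t\le T}\beta_t\ge b$ for all rules and data with $R_T\to\infty$.
\end{enumerate}
Theorem~\ref{thm:alg} provides $(1,0)$-algorithms.

\begin{theorem}\label{thm:frontier}
An $(a,b)$-algorithm exists if $a+b<1$. None exists if $a+b>1+\sqrt{8\alpha}$, even if only decision-driven rules are considered.
\end{theorem}

\begin{proof}
\emph{Impossibility.} We may assume $\alpha<1/8$. Fix integers $k,L\ge1$ and put $n=(k+1)L$. With $\X_t=\{0,1\}$, let $S_t=x_t$ for $t\le n$, and $S_t=\one{R_n\le k}$ for $t>n$. Let $x$ have ones exactly at times $L,2L,\dots,kL$.

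For $T>n$, the set $D$ of Lemma~\ref{lem:lower} consists of the unselected rounds up to time $n$. On $D$ we have $R_{i,T}=k+1$, and elsewhere $R_{i,T}=R_T=k+T-n$. The sum $\sum_{i\in D}\beta_i$ is at most $\alpha k$. It tends to $\alpha k$ as $L\to\infty$, since $\sum_{i\le n}\beta_i\ge\alpha k(\gamma_1+\dots+\gamma_L)$ and $\beta_{jL}\le\alpha k\gamma_L$ for $j\le k$.

The first $n$ rules are monotone, so we may apply Lemma~\ref{lem:lower} with $u_i=a\beta_i$ on $D$ and $u_i=\alpha_i(x)$ elsewhere. The product there is at least $1-\alpha k$. By (L4) and property~3, $\liminf_T\sum_{n<i\le T}\alpha_i(x)/R_T(x)\ge b\alpha$. Letting $T\to\infty$ and then $L\to\infty$ gives
\begin{equation}\label{eq:trade}
1\ge(1-\alpha k)\Big(\frac{ak}{k+1}+b\Big).
\end{equation}
Hence $a+b\le1+1/(k+1)+2\alpha k$. The choice $k=\lfloor(2\alpha)^{-1/2}\rfloor$ gives $a+b\le1+\sqrt{8\alpha}$.

\smallskip
\emph{Existence.} We add to firm LORD-CI a second budget that opens after $K$ selections. Waiting for a number of selections so that concentration can take effect is an idea of \citet{XR22}. Let
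\[
\alpha_t=a\beta_t(F)+b\beta_t\one{R_{t-1}\ge K},\qquad K=\Big\lceil\frac{32}{\alpha(1-a-b)^2}\Big\rceil .
\]
Property~2 holds because all selections of monotone rules are firm. Property~3 holds because $\sum_t\beta_t=\infty$ when $R_T\to\infty$.

Let $w_t$ be the share of the second term in $\alpha_t$. Lemma~\ref{lem:transfer} and the proof of Theorem~\ref{thm:alg} give $\E[\sum_{t\le T}(1-w_t)V_t/R_T]\le a\alpha$. Next put
\[
\mu_t=\EE{w_tV_t\mid Z_1,\dots,Z_{t-1}}\le b\beta_t\one{R_{t-1}\ge K}.
\]
By (L2), $\sum_{t\le T}\mu_t\le b\alpha R_T$. It remains to bound $\EE{M_T/R_T}$, where $M_T=\sum_{t\le T}(w_tV_t-\mu_t)$.

Let $r_t=R_{t-1}\vee K$, and consider the martingale $N_t=\sum_{j\le t}(w_jV_j-\mu_j)/r_j$. Since $w_tV_t\in[0,1]$, its conditional variance is at most $\mu_t\le\beta_t$. By (L2),
\[
\E N_T^2\le\E\sum_{t\le T}\frac{\beta_t}{r_t^2}
=\E\int_K^\infty\frac2{r^3}\sum_{t\le T:\,r_t\le r}\beta_t\,dr
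\le\int_K^\infty\frac{2\alpha}{r^2}\,dr=\frac{2\alpha}K .
\]
Summation by parts gives $|M_T|\le2r_T\max_{t\le T}|N_t|$. Moreover $M_T=0$ unless $R_{T-1}\ge K$, in which case $r_T\le R_T$. Doob's $L^2$ inequality now yields $\EE{|M_T|/R_T}\le4\sqrt{2\alpha/K}\le(1-a-b)\alpha$. The three contributions sum to at most $\alpha$.
\end{proof}

Inequality \eqref{eq:trade} holds for every $\alpha$. With $k=a=b=1$, it shows that unmodified LORD-CI fails for some decision-driven rule whenever $\alpha<1/3$. So monotonicity cannot simply be deleted from the theorem of \citet{WR}; the levels must change.

\section{Discussion}\label{sec:discussion}

Online FCR control with marginal intervals needs neither monotone nor decision-driven selection, and allowing general rules costs nothing when the rules turn out to be monotone. What it needs is the ability to rerun the rules on altered data, or any lower bound on the counts $R_{i,T}$. A data-dependent stopping rule is covered too, once it is written into the selection rules.

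Three limitations remain. First, our lower bounds range over all models, so a procedure that uses a known likelihood may do better. Second, Theorem~\ref{thm:frontier} is sharp only as $\alpha\to0$; we have not located the boundary within $1\le a+b\le1+\sqrt{8\alpha}$. Third, we make no claim about the power of the construction in Section~\ref{sec:candidate}.

\appendix
\section{Extension to dependent data}\label{sec:graph}

Let $G$ be a graph on the rounds, and let $\mathcal N_i$ consist of $i$ and its neighbors. In a \emph{$G$-model} we replace independence by the requirement that $Z_i$ be independent of $(Z_j)_{j\notin\mathcal N_i}$ for each $i$. The CI rules are now fixed in advance and nested, so that they shrink as $u$ grows. Define
\begin{align*}
R_{i,T}(x,u)&=\min\{R_T(y):\ y_j=x_j\text{ for }j\notin\mathcal N_i,\ S_i(y)=1,\ \alpha_i(y)\ge u\},\\
\Psi_T^G(x)&=\sum_{i\le T}\int_0^1\frac{du}{R_{i,T}(x,u)} .
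\end{align*}
For the empty graph this is $\Psi_T$. \citet{NF} give sufficient conditions for offline FDR control under a dependency graph by masking neighborhoods, and the integral plays the role of reshaping in \citet{BR}.

\begin{theorem}\label{thm:graph}
Theorem~\ref{thm:exact} holds for every graph $G$, with the worst case taken over $G$-models and with $\Psi_T^G$ in place of $\Psi_T$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $U_i=\inf\{u:\theta_i\notin\I_i(Z_i,u)\}$, with $\inf\emptyset=1$. By nestedness and \eqref{eq:marg}, $\Pr\{U_i\le u\}\le u$. The function $g_i(u)=1/R_{i,T}(X,u)$ is nonincreasing, vanishes for $u>1$, and is independent of $U_i$. If $V_i=1$, then $\alpha_i(X)\ge U_i/\eps$, so $V_i/R_T\le g_i(U_i/\eps)$. Given $g_i$, the right side has mean at most $\int_0^1g_i(u/\eps)\,du=\eps\int_0^1g_i(u)\,du$. Summing over $i$ gives $\FCR(T)\le\eps\,\E\Psi_T^G$.

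\smallskip
\emph{Lower bound.} Fix $x$ and an integer $L\ge1$, and restrict $G$ to the first $T$ rounds. For each $i\le T$ and $l\in\{1,\dots,L\}$ with $R_{i,T}(x,l/L)<\infty$, choose a minimizer $y^{i,l}$. For each such pair and each $j\in\mathcal N_i$, toss an independent coin $\xi_{i,l,j}$ with success probability $(\eps/L)^{1/|\mathcal N_i|}$. Let $Z_t$ consist of the coins whose first or last index is $t$. Rounds that share a coin are adjacent, so the required independence holds.

Set $X_j=y_j^{i,l}$ if $\xi_{i,l,j}$ is the only successful coin with last index $j$, and $X_j=x_j$ if there is no such unique coin. Let $A_{i,l}$ be the event that $\xi_{i,l,j}$ succeeds for all $j\in\mathcal N_i$; it has probability $\eps/L$. Put $U_i=\eps l/L$ for the smallest $l$ such that $A_{i,l}$ occurs, and $U_i=1$ if there is none. A union bound gives $\Pr\{U_i\le u\}\le u$. We may therefore take nested intervals that miss exactly when $U_i\le u$.

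As $\eps\downarrow0$, the event that $A_{i,l}$ occurs and all other coins fail has probability $(1-o(1))\eps/L$. On it, $X=y^{i,l}$ and $U_i\le\eps\alpha_i(X)$, so $V_i/R_T=1/R_{i,T}(x,l/L)$. These events are disjoint. Hence
\[
\liminf_{\eps\downarrow0}\frac{\FCR_\eps^*(T)}{\eps}\ge\sum_{i\le T}\frac1L\sum_{l=1}^L\frac1{R_{i,T}(x,l/L)}\ge\Psi_T^G(x)-\frac TL,
\]
because each integrand is nonincreasing with values in $[0,1]$. Let $L\to\infty$.
\end{proof}

The condition $\Psi_T^G\le\alpha$ can again be maintained online. Old terms do not increase with $T$, so it suffices to cap $\alpha_t(x)$ at
\[
\min_y\,(R_{t-1}(y)+1)\cdot\inf_y\,(\alpha-\Psi_{t-1}^G(y)),
\]
where $y$ ranges over the sequences that agree with $x$ outside $\mathcal N_t$. This cap is the same for all such $y$, so the new term is at most $\alpha-\Psi^G_{t-1}(x)$.

For example, suppose that $\mathcal N_i=\{j:|j-i|\le m\}$ and $S_t=\one{x_t\in B_t}$. Let $F$ be the sequence of decisions with its first $2m$ ones erased. Following the delayed updates of \citet{ZRJ}, use $\alpha_t=\beta_{t-m}(F)$ for $t>m$, and $\alpha_t=0$ otherwise. Then $\alpha_i$ does not depend on the data in $\mathcal N_i$, and $R_{i,T}(x,u)\ge(R_T(x)-2m)\vee1$. By (L2), $\Psi_T^G\le\alpha$. This gives FCR control under $m$-dependence, a setting in which \citet{WR} indicate control only of the ratio of expectations, the mFCR.

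\end{document}
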